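\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\B}{$\hfill\Box$}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\begin{center}
{\large\bf SPECTRAL DATA CHARACTERIZATION FOR THE SCHR\"ODINGER OPERATOR ON A BOUNDED DOMAIN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give necessary and sufficient conditions for a collection of numbers and functions to be the eigenvalues and the boundary values of the eigenfunctions of a Schr\"odinger operator with a bounded real potential on a domain in $\R^d$, $d\ge3$. This inverse problem is overdetermined. We prove that, apart from an asymptotic condition and a condition fixing the class of the potential, there is only one constraint: waves observed on the boundary travel with at most unit speed. The potential need not be small or smooth.

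\bigskip

{\bf 1. Introduction.}\\

{\it 1.1.} This paper deals with the spectral data of the Schr\"odinger operator on a bounded domain of dimension $d\ge3$. The data are the eigenvalues together with the boundary values of the eigenfunctions, and the question is which data can occur.

For the scalar Sturm-Liouville equation the answer is classical [1], [2]. For $m\times m$ matrix potentials it was obtained in [3], [4] and, for square-integrable potentials with an arbitrary spectrum, by Bondarenko [5]. General boundary conditions are treated in [6]. The conditions in [5] concern asymptotics, positivity, ranks and completeness. They suffice because every Hermitian matrix is allowed as a potential. A partial differential operator can be regarded as a system with $m=\iy$, but its potential has to act pointwise. The data then depend on $2d-1$ variables and the potential on $d$ variables, so further relations must hold.

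The multidimensional problem goes back to Gelfand [7]. Uniqueness was proved in [8], [9] (see also [10]), and Isozaki [11] found a formula that recovers the potential from the high-energy part of the data. Less is known about characterization. For scattering data there are Faddeev's analyticity condition [12], the $\bar\partial$-equations of Nachman-Ablowitz, Beals-Coifman and Novikov-Henkin (see [13]), Newton's ``miracle'' [14] and Weder's theorem [15]. For dynamical boundary data, Belishev and Vakulenko [16] gave a list of conditions based on triangular factorizations. In these results the condition that makes the potential local is imposed on solutions of auxiliary equations. As far as we know, no explicit relation on the spectral data was known to be sufficient.

We show that finite propagation speed is such a relation. It is linear in the residues of the Weyl operator. The proof uses Faddeev's Green function [12] and Isozaki's formula [11]. The idea that dispersion relations and unitarity should determine a scattering amplitude from its Born term comes from physics [17], [18]. The new steps are Lemmas~3 and~4, where finite speed is shown to exclude exceptional points for a nonlocal perturbation, and the rigidity estimate of Section~4.

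\medskip

{\it 1.2.} Let $\Om\subset\R^d$, $d\ge3$, be a bounded domain with smooth boundary $\Gamma$, outer normal $\nu$ and connected complement. Consider the boundary value problem $L=L(q)$:
$$
 -\Delta u+q(x)u=\la u\quad\mbox{in }\Om,\qquad \partial_\nu u=0\quad\mbox{on }\Gamma, \eqno(1)
$$
where $q\in L_\iy(\Om)$ is real. Functions on $\Om$ are extended by zero. We write $(f,g)=\int f\bar g$ and $\langle f,g\rangle=\int fg$, the integrals being over $\Om$ or $\Gamma$, and $e_\zeta(x)=e^{i\zeta\cdot x}$.

Let $\{\vv_n\}_{n\ge1}$ be an orthonormal basis of eigenfunctions, let $\la_1\le\la_2\le\dots$ be the eigenvalues, and put $v_n=\vv_n|_\Gamma$. We call $\La=\{\la_n,v_n\}_{n\ge1}$ the {\it spectral data} of $L$. A tilde marks the objects of the model problem $\tilde L=L(0)$.

Denote by Sp the set of all collections $\La=\{\la_n,v_n\}_{n\ge1}$ with real nondecreasing $\la_n\to\iy$ and $v_n\in L_2(\Gamma)$. Two collections are identified if they differ by unitary transformations of the $v_n$ within groups of equal $\la_n$. The {\it Weyl operator} of $\La$ is
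$$
 M(\la)g=\sum_{n\ge1}\frac{(g,v_n)\,v_n}{\la_n-\la}. \eqno(2)
$$

In [5] the asymptotics are stated for sums over clusters of eigenvalues, because close levels mix. In several dimensions the clusters merge, and we express closeness to the model as follows. We write $\La\in\cA$ if there is a unitary matrix $[u_{nj}]_{n,j\ge1}$ such that
$$
 \big[(\la_n-\tilde\la_j)u_{nj}\big]_{n,j\ge1}\ \mbox{ is bounded in } l_2,\qquad
 v_n=\sum_{j\ge1}u_{nj}\tilde v_j. \eqno(3)
$$
This allows arbitrary bounded shifts of the eigenvalues and arbitrary mixing within disjoint spectral windows of bounded length. By Lemma~2, it means that $\La$ comes from some bounded perturbation of $\tilde L$, in general a nonlocal one.

We call $\La\in\cA$ {\it causal} if
$$
 \sum_{n\ge1}\cos(\sqrt{\la_n}\,t)\,v_n(x)\overline{v_n(y)}=0\qquad\mbox{for } |t|<|x-y|,\quad x,y\in\Gamma. \eqno(4)
$$
Precisely, for all $g,g'\in C^\iy(\Gamma)$ the distribution $\sum_n\cos(\sqrt{\la_n}\,t)(g,v_n)(v_n,g')$ must vanish for $|t|<\dist(\supp g,\supp g')$.

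The statement of the main result uses the following lemma, which is proved in Section~3.

\medskip

{\bf Lemma 1.} {\it Let $\La\in\cA$ be causal. For $p\in\R^d$, a unit vector $\om\perp p$ and $\sigma>0$ put
$$
 s=\sigma+i,\qquad \zeta=s\om-p/2,\qquad \zeta'=s\om+p/2,\qquad \la=s^2+|p|^2/4.
$$
Then the limit
$$
 F(p)=\lim_{\sigma\to\iy}\big\langle(\tilde M(\la)-M(\la))\,\partial_\nu e_\zeta,\ \partial_\nu e_{-\zeta'}\big\rangle \eqno(5)
$$
exists and does not depend on $\om$. Moreover, $F(p)=\int q_\La(x)e^{-ip\cdot x}dx$ for a real distribution $q_\La$ supported in the closed convex hull of $\Om$.}

\medskip

{\bf Inverse Problem 1.} Decide whether a given $\La\in{\rm Sp}$ belongs to a problem $L(q)$, and find $q$ if it does.

\medskip

Our main result is the following theorem.

\medskip

{\bf Theorem 1.} {\it A collection $\La\in{\rm Sp}$ is the spectral data of a problem $L(q)$ with a real $q\in L_\iy(\Om)$ if and only if the following conditions hold.

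1) $\La\in\cA$.

2) Relation (4) is valid.

3) $q_\La\in L_\iy(\Om)$.

\noindent In this case $q=q_\La$.}

\medskip

Condition~3 fixes the class of the potential. For convex $\Om$ it only says that the distribution $q_\La$ is a bounded function. The overdetermination is removed by (4), whether or not condition~3 holds:

\medskip

{\bf Theorem 2.} {\it If $\La_1,\La_2\in\cA$ are causal and $q_{\La_1}=q_{\La_2}$, then $\La_1=\La_2$.}

\medskip

Section~2 contains the necessity part of Theorem~1. In Section~3 we construct $q_\La$ from the data. Theorem~2 and sufficiency are proved in Section~4. The proofs do not cover $d=2$.\\

{\bf 2. Necessity.}\\

{\it 2.1.} We begin with the class $\cA$. The symbol $\tilde L$ also stands for the Neumann Laplacian in $L_2(\Om)$, and $\tilde R(\la)=(\tilde L-\la)^{-1}$.

\medskip

{\bf Lemma 2.} {\it $\La\in\cA$ if and only if $\La$ is the spectral data of $\tilde L+Q$ for a bounded self-adjoint operator $Q$ in $L_2(\Om)$.}

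\medskip

{\bf Proof.} Given $Q$, put $u_{nj}=(\vv_n,\tilde\vv_j)$. Then $(\la_n-\tilde\la_j)u_{nj}=(Q\vv_n,\tilde\vv_j)$ is a bounded matrix. The series $\vv_n=\sum_ju_{nj}\tilde\vv_j$ converges in the graph norm of $\tilde L$, so we may take traces and obtain (3).

Conversely, let (3) hold. Define the orthonormal basis $\vv_n=\sum_ju_{nj}\tilde\vv_j$, and define a bounded operator $Q$ by $(Q\vv_n,\tilde\vv_j)=(\la_n-\tilde\la_j)u_{nj}$. Since $\{\tilde\la_ju_{nj}\}_j\in l_2$, the function $\vv_n$ lies in the domain of $\tilde L$. It has the trace $v_n$ and satisfies $(\tilde L+Q)\vv_n=\la_n\vv_n$. The matrix $(Q\vv_n,\vv_l)=\la_n\delta_{nl}-(\tilde L\vv_n,\vv_l)$ is Hermitian, so $Q=Q^*$. \B

\medskip

For $\La\in\cA$ we fix such an operator $Q$. The form domain of $\tilde L+Q$ is $H^1(\Om)$, so the trace theorem gives
$$
 \sum_{n\ge1}\frac{|(g,v_n)|^2}{1+|\la_n|}\le C\|g\|^2_{H^{-1/2}(\Gamma)}. \eqno(6)
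$$
Hence (4) makes sense, and (2) defines a meromorphic family of bounded operators $H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$.

For a bounded operator $X$ in $L_2(\Om)$ such that $I+XQ$ is invertible, put
$$
 T[X]=Q(I+XQ)^{-1}=(I+QX)^{-1}Q.
$$
Whenever both $T[X]$ and $T[X-Y]$ are defined,
$$
 T[X-Y]-T[X]=T[X]\,Y\,T[X-Y]=T[X-Y]\,Y\,T[X]. \eqno(7)
$$

Let $\gamma$ be the trace map and $P=P(\la)=\tilde R(\la)\gamma^*$. Thus $u=Pg$ solves $-\Delta u=\la u$, $\partial_\nu u=g$. We have $M=\gamma(\tilde L+Q-\la)^{-1}\gamma^*$ and $(\tilde L+Q-\la)^{-1}=\tilde R-\tilde R\,T[\tilde R]\,\tilde R$. Therefore
$$
 \tilde M-M=\gamma\tilde R\,T[\tilde R]\,P,\qquad
 \langle(\tilde M-M)g,g'\rangle=\langle T[\tilde R]Pg,Pg'\rangle. \eqno(8)
$$
In the notation of Lemma~1, $P\partial_\nu e_\zeta=e_\zeta$, $P\partial_\nu e_{-\zeta'}=e_{-\zeta'}$ and $\|\tilde R(\la)\|\le(2\sigma)^{-1}$. So the expression under the limit in (5) equals
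$$
 b(p,s\om)+O(\sigma^{-1}),\qquad\mbox{where}\quad b(p,w):=\langle Qe_{w-p/2},\,e_{-w-p/2}\rangle. \eqno(9)
$$

\medskip

{\it 2.2.} {\bf Proof of Theorem~1 (necessity).} Condition~1 follows from Lemma~2 with $Q=q$. In this case $b(p,w)=\int qe^{-ip\cdot x}dx$ for all $w$. Hence $q_\La=q$ by (9), and condition~3 holds.

Let $0<\delta<\dist(\supp g,\supp g')$ and $\eta\in C_0^\iy(-\delta,\delta)$. The operator $\Phi=\int\eta(t)\cos(t\sqrt{\tilde L+q})\,dt$ is bounded from $H^1(\Om)^*$ to $H^1(\Om)$. Solutions of $u_{tt}-\Delta u+qu=0$, $\partial_\nu u=0$ propagate with at most unit speed. Thus $(\Phi u,u')=0$ if the supports of $u,u'\in L_2(\Om)$ are at distance at least $\delta$. We approximate $\gamma^*g$ and $\gamma^*g'$ in $H^1(\Om)^*$ by functions supported near $\supp g$ and $\supp g'$. This gives $(\gamma\Phi\gamma^*g,g')=0$, which is (4). \B

\medskip

The next two examples show that neither of the first two conditions can be dropped.

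\medskip

{\bf Example 1.} Replace $\tilde\la_1=0$ by $-1$ and keep all the other model data. The new collection lies in $\cA$, with $Q$ of rank one. By (9) and the Riemann-Lebesgue lemma, the limit (5) exists and is zero. The only possible potential is therefore $q=0$, which has different data.

\medskip

{\bf Example 2.} Take all the numbers $\tilde\la_j\pm1$, each with the function $\tilde v_j/\sqrt2$. The series (2) and (4) are the half-sums of the series for the potentials $1$ and $-1$. So (4) holds and the limit (5) is zero. Again there is no potential.\\

{\bf 3. Solution of Inverse Problem~1.}\\

{\it 3.1.} In this section $\La\in\cA$ is causal. We first transfer causality from $\Gamma$ to the whole space.

For $\im k>0$ let $G(k)$ be the resolvent $(-\Delta-k^2)^{-1}$ in $\R^d$, restricted on both sides to $\Om$. For $k>0$ let $S_k=\{\zeta\in\R^d:|\zeta|=k\}$, and define
$$
 E=E_k\colon L_2(S_k)\to L_2(\Om),\qquad Eg=\int_{S_k}g(\zeta)e_\zeta\,dS(\zeta).
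$$
By the limiting absorption principle [19], $G(k)$ extends continuously to real $k\ne0$, and
$$
 \|G(k)\|\le\frac C{|k|}\quad(\im k\ge0,\ |k|\ge1),\qquad
 G(k)-G(-k)=\frac{ic_d}{k}EE^*\quad(k>0), \eqno(10)
$$
where $c_d=\frac12(2\pi)^{1-d}$. In particular $\|E_k\|\le C$ for $k\ge1$. These facts hold in every dimension $\ge2$.

Fix $K_0\ge1$ so large that $\|G(k)\|\,\|Q\|\le1/4$ for $\im k\ge0$, $|k|\ge K_0$, and $c_dk^{-1}\|E_k\|^2\|Q\|\le1/4$ for $k\ge K_0$.

Let $\om$ be a unit vector. For $\xi\in\om^\perp$ put $\mu=\mu(\xi)=\sqrt{k^2-|\xi|^2}$, where $\im\mu>0$ if $\im k>0$, and limit values are taken for real $k$. Then $\im\mu\le\im k+|\xi|$. The Fourier transform in $\om^\perp$ gives the kernel of $G(k)$ in the form
$$
 ic_d\int_{\om^\perp}e^{i\xi\cdot(x-y)}\,e^{i\mu|z|}\,\frac{d\xi}{\mu},\qquad z=\om\cdot(x-y). \eqno(11)
$$

\medskip

{\bf Lemma 3.} {\it For fixed $\om$ and $r>0$, the function
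$$
 f(k;\xi,\xi')=\big\langle T[G(k)]\,e_{\xi+\mu(\xi)\om},\ e_{-\xi'-\mu(\xi')\om}\big\rangle
$$
is bounded on the set $\im k\ge0$, $|k|\ge K_0$, $\xi,\xi'\in\om^\perp$, $|\xi|,|\xi'|\le r$.}

\medskip

{\bf Proof.} 1) Let $\la=-\kappa^2$, $\kappa\to+\iy$. We consider families $X(\kappa)$ of operators between the spaces $H^{\pm1/2}(\Gamma)$ such that
$$
 \|X\|=O(\kappa^2),\qquad \|\chi X\chi'\|=O(e^{-\delta\kappa}) \eqno(12)
$$
for all $\chi,\chi'\in C^\iy(\Gamma)$ and $0<\delta<\dist(\supp\chi,\supp\chi')$. Every such family satisfies
$$
 \|e^{\kappa\om\cdot x}Xe^{-\kappa\om\cdot x}\|=O(e^{\ee\kappa})\qquad\mbox{for each }\ee>0. \eqno(13)
$$
Indeed, take a finite partition of unity $\{\chi_l\}$ with supports of diameter less than $\ee$, and points $x_l\in\supp\chi_l$. By (12), $\|\chi_lX\chi_j\|\le C\kappa^2e^{-\kappa(|x_l-x_j|-3\ee)}$. The two weights multiply this norm by at most $C\kappa^2e^{\kappa(|x_l-x_j|+4\ee)}$. Since $\ee$ is arbitrary, (13) follows.

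2) We check (12) for $M(-\kappa^2)$; the same argument applies to $\tilde M(-\kappa^2)$. The first bound follows from (6). For the second, write
$$
 \frac1{\la_n+\kappa^2}=\frac1{2\kappa}\int_\R e^{-\kappa|t|}\cos(\sqrt{\la_n}\,t)\,dt.
$$
Split the integral by a smooth even function $\eta(t)$ which equals $1$ near $[-\delta,\delta]$ and is supported in $|t|<\dist(\supp\chi,\supp\chi')$. By (4), the part with $\eta$ contributes nothing to $\chi M\chi'$. Here the test function $\eta e^{-\kappa|t|}$ is not smooth, but its Fourier transform decays quadratically, so (6) allows us to mollify it. The part with $1-\eta$ is $O(e^{-\delta\kappa}(1+|\la_n|)^{-1})$, by two integrations by parts. Now (6) gives (12).

3) Put $B=G(k)-\tilde R(k^2)$, and let $k=i\kappa$. By Green's formula, $Bu$ is the double layer potential with density $\gamma\tilde Ru$. Thus $B=PN\gamma\tilde R$, where $N\colon H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ is the normal derivative of the double layer potential. By the jump relations, $N=-(\tilde M+M_e)^{-1}$, where $M_e\ge0$ is the exterior Neumann-to-Dirichlet map. Since $(\tilde Mg,g)\ge c\kappa^{-2}\|g\|^2_{H^{-1/2}}$, we have $\|N\|=O(\kappa^2)$. Off the diagonal, the kernel of $N$ is a second derivative of the fundamental solution of $-\Delta+\kappa^2$. Hence $N$ also satisfies (12).

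4) If $\im k\ge\tau>0$, then $\|\tilde R(k^2)\|$ and $\|G(k)\|$ do not exceed $\tau^{-2}$. Fix a large $\tau\ge K_0$. For $\im k\ge\tau$,
$$
 T[G(k)]=\sum_{j\ge0}T[\tilde R]\,(-BT[\tilde R])^j.
$$
Accordingly $f=\sum_jf_j$, where $f_j$ is analytic in $k$ and $|f_j|\le C2^{-j}e^{C\im k}$, uniformly in $|\xi|,|\xi'|\le r$. By (8), at $k=i\kappa$ we have
$$
 f_j=\big\langle(\tilde M-M)\big(N(M-\tilde M)\big)^j\,\partial_\nu e_{\xi+\mu(\xi)\om},\
 \partial_\nu e_{-\xi'-\mu(\xi')\om}\big\rangle.
$$
The two boundary functions are $e^{-\kappa\om\cdot x}$ and $e^{\kappa\om\cdot x}$, respectively, multiplied by functions of size $O(\kappa)$. By (13), $f_j(i\kappa)=O(e^{\ee\kappa})$ for each $\ee>0$.

We now use the Phragm\'en-Lindel\"of theorem [20, Theorem~6.2.4]: a function of exponential type in a half-plane, of nonpositive type along a ray perpendicular to the boundary, is bounded by its supremum on the boundary. It yields $|f_j|\le C2^{-j}e^{C\tau}$ for $\im k\ge\tau$. So $f$ is bounded there. For $0\le\im k\le\tau$, $|k|\ge K_0$ the bound is immediate, because $\|T[G(k)]\|\le2\|Q\|$. \B

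\medskip

{\it 3.2.} Let $r\ge K_0$ and $\im s>0$. Faddeev's operator $G_{\om,r}(s)$ in $L_2(\Om)$ is defined by the kernel
$$
 ic_d\int_{\om^\perp}e^{i\xi\cdot(x-y)}\Big(e^{i\mu|z|}-{\bf 1}_{|\xi|<r}\,e^{i\mu z}\Big)\frac{d\xi}{\mu},
 \qquad \mu^2=s^2+r^2-|\xi|^2. \eqno(14)
$$
For $|\xi|>r$ we have $\mu^2\notin[0,\iy)$ and take $\im\mu>0$. For $|\xi|<r$ the integrand is an entire function of $\mu^2$. The kernel is a fundamental solution of $-\Delta-(s^2+r^2)$.

The family $G_{\om,r}(s)$ is analytic for $\im s>0$ and continuous for $\im s\ge0$ in the Schatten class $\mathfrak S_d$. To see this, let $s$ range over a bounded set and split (14) at a large value of $|\xi|$. The inner part has a bounded kernel that depends continuously on $s$, since $1/\mu$ is uniformly integrable. The outer part is a Fourier multiplier with symbol in $L_d(\R^d)$, restricted to $\Om$. Its $\mathfrak S_d$-norm is bounded by a constant times the $L_d$-norm of the symbol [21, Theorem~4.1].

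For $|s|\ge2r$ put $k=s(1+r^2/s^2)^{1/2}$. Comparing (11) and (14), we get
$$
 G_{\om,r}(s)=G(k)-\cE\cF, \eqno(15)
$$
where $\cE$ and $\cF$ act between $L_2(\{|\xi|<r\})$ and $L_2(\Om)$ by the formulae
$$
 \cE g=\int_{|\xi|<r}g(\xi)\,e_{\xi+\mu\om}\,d\xi,\qquad
 (\cF u)(\xi)=\frac{ic_d}{\mu}\langle u,e_{-\xi-\mu\om}\rangle.
$$
For real $s$ it is more convenient to use the positive root $k=\sqrt{s^2+r^2}$. Let $\chi_\pm$ be the indicators of the caps $\{\zeta\in S_k:\pm(\om\cdot\zeta-s)>0\}$. Then
$$
 G_{\pm\om,r}(\pm s)=G(k)-Y_\pm=G(-k)+Y_\mp,\qquad Y_\pm=\frac{ic_d}{k}E\chi_\pm E^*. \eqno(16)
$$
Indeed, $d\xi/|\mu|=dS/k$. For the upper sign, (14) gives the first expression if $s>0$ and the second if $s<0$. The two expressions are equal by (10).

The role of the main equation is played by Faddeev's equation
$$
 (I+G_{\om,r}(s)Q)\,\psi=e_{\xi+s\om},\qquad \xi\in\om^\perp,\ |\xi|=r. \eqno(17)
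$$
For a nonlocal $Q$ the norm of $G_{\om,r}(s)Q$ may grow exponentially with $\im s$, and conjugation by an exponential weight does not remove this growth. Causality nevertheless makes (17) solvable.

\medskip

{\bf Lemma 4.} {\it For $r\ge K_0$ and $\im s\ge0$, the operator $I+G_{\om,r}(s)Q$ is invertible. If $\xi,\xi'\in\om^\perp$ and $|\xi|=|\xi'|=r$, then the function
$$
 h_\om(s)=\big\langle T[G_{\om,r}(s)]\,e_{\xi+s\om},\ e_{-\xi'-s\om}\big\rangle
$$
is analytic for $\im s>0$, and it is continuous and bounded for $\im s\ge0$.}

\medskip

{\bf Proof.} 1) Let $|s|\ge2r$ and $T=T[G(k)]$, with $k$ as in (15). The operator $\cF T\cE$ has the kernel $ic_df(k;\xi,\xi')/\mu(\xi')$. By Lemma~3, its norm tends to zero as $|s|\to\iy$, $\im s\ge0$. Further,
$$
 I+(G(k)-t\cE\cF)Q=(I-t\cE\cF T)(I+G(k)Q),
$$
and $I-t\cE\cF T$ is invertible together with $I-t\cF T\cE$. So the left-hand side is invertible for all $t\in[0,1]$ when $|s|$ is large.

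2) Consider the boundary of the half-disc $\{|s|<R,\ \im s>0\}$ with a large $R$. Take a continuous function $\theta(s)\in[0,1]$ equal to $0$ for $|s|\le2r$ and to $1$ for $|s|\ge3r$. Put
$$
 X_t(s)=G_{\om,r}(s)+t\,\theta(s)\,\cE\cF,\qquad 0\le t\le1.
$$
On the arc, $I+X_tQ$ is invertible by step~1. On the diameter, $\|X_tQ\|\le1/2$ by (16) and the choice of $K_0$. Finally, $X_1=G(k)$ on the arc, so $\|X_1Q\|\le1/2$ on the whole contour. Hence the loop $I+G_{\om,r}(s)Q$ is contractible among the invertible elements of $I+\mathfrak S_d$.

The regularized determinant $\det_d$ is analytic on $I+\mathfrak S_d$ and vanishes exactly at the noninvertible operators [21, Chapter~9]. Thus $\det_d(I+G_{\om,r}(s)Q)$ has winding number zero along the contour. By the argument principle it has no zeros in the half-disc. This proves invertibility, and with it the analyticity and continuity of $h_\om$.

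3) For large $|s|$,
$$
 T[G_{\om,r}(s)]=T+T\cE(I-\cF T\cE)^{-1}\cF T.
$$
Since $\mu(\xi)=\mu(\xi')=s$, Lemma~3 shows that $h_\om$ is bounded. \B

\medskip

{\bf Lemma 5.} {\it The functions $v_n$ that belong to the same eigenvalue are linearly independent.}

\medskip

{\bf Proof.} Otherwise $\tilde L+Q$ has an eigenfunction $\vv$ with zero Cauchy data on $\Gamma$. Its extension by zero lies in $H^2(\R^d)$, has compact support and satisfies $(-\Delta-\la)\vv=-Q\vv$. Choose $r\ge K_0$ with $r^2>\la$, and put $s=i\sqrt{r^2-\la}$. Applying the fundamental solution (14), we get $(I+G_{\om,r}(s)Q)\vv=0$. This contradicts Lemma~4. \B

\medskip

{\it 3.3.} Put $h^\pm(s)=h_{\pm\om}(\pm s)$. The two functions are built from the same exponentials $e_{\xi+s\om}$ and $e_{-\xi'-s\om}$. They are bounded and analytic in the upper and the lower half-plane, respectively. Let $\mathcal H^2_\pm\subset L_2(\R)$ be the Hardy spaces of these half-planes.

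\medskip

{\bf Lemma 6.} {\it For each $p\in\R^d$, the function $b(p,w)$ has a limit $F(p)$ as $|w|\to\iy$, $w\in p^\perp$. For all $\om,r,\xi,\xi'$ as in Lemma~4,
$$
 h^\pm-F(\xi'-\xi)\in\mathcal H^2_\pm. \eqno(18)
$$}

{\bf Proof.} Put $p=\xi'-\xi$, $\eta=(\xi+\xi')/2$ and $\beta(s)=b(p,\eta+s\om)$. By (10) and (16), for real $s$ we have
$$
 |h^\pm(s)-\beta(s)|\le C(s^2+r^2)^{-1/2},
$$
where $C$ depends only on $\Om$ and $\|Q\|$. Therefore $h^+-h^-=J^+-J^-$ with $J^\pm\in\mathcal H^2_\pm$ and $\|J^\pm\|_{L_2}\le Cr^{-1/2}$. The function $h^+-J^+=h^--J^-$ belongs to $L_\iy+L_2$, and its Fourier transform is supported at the origin. So it is a constant $c$, and $h^\pm-c\in\mathcal H^2_\pm$.

It follows that $\|\beta-c\|_{L_2}\le Cr^{-1/2}$. The function $\beta$ is entire, of exponential type at most the diameter of $\Om$. By the Paley-Wiener theorem,
$$
 \sup_{s\in\R}|\beta(s)-c|\le Cr^{-1/2},\qquad \lim_{s\to\pm\iy}\beta(s)=c. \eqno(19)
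$$

Now fix $p$. Every line in $p^\perp$ at distance at least $R\ge K_0$ from the origin has the form $\eta+s\om$ as above, with $r\ge R$. Hence the oscillation of $b(p,\cdot)$ on it is at most $CR^{-1/2}$.

Let $w_1,w_2\in p^\perp$ and $|w_j|\ge R$. Since $d\ge3$, there is a two-dimensional subspace of $p^\perp$ containing both points. In this subspace draw the line through $w_j$ orthogonal to $w_j$, $j=1,2$, and a distant third line crossing both. We obtain $|b(p,w_1)-b(p,w_2)|\le CR^{-1/2}$. Thus the limit $F(p)$ exists, and $c=F(p)$ by (19). \B

\medskip

{\bf Proof of Lemma~1.} The entire function $s\mapsto b(p,s\om)$ is bounded in the strip $|\im s|\le2$ and tends to $F(p)$ along the real axis. By Vitali's theorem it has the same limit along $\im s=1$. In view of (9), this proves (5). The function $F$ is bounded, and $F(-p)=\overline{F(p)}$ because $Q=Q^*$. So $F$ is the Fourier transform of a real tempered distribution $q_\La$.

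Let $H(a)=\sup_{x\in\Om}a\cdot x$. For real $w$ and complex $p$, the definition of $b$ gives $|b(p,w)|\le Ce^{H(\im p)}$. Fix a unit vector $a$. Given $p'\perp a$, choose $\om$ orthogonal to $a$ and $p'$, and let $w=s\om$, $s\to+\iy$. By Vitali's theorem, $t\mapsto F(p'+ta)$ extends to an entire function bounded by $Ce^{H(a\im t)}$, uniformly in $p'$. The Paley-Wiener theorem in the variable $t$ shows that $q_\La$ vanishes for $a\cdot x>H(a)$. Since $a$ is arbitrary, the lemma is proved. \B

\medskip

Together with Theorem~1, this leads to the following procedure. For data already known to come from a potential, it is Isozaki's reconstruction [11].

\medskip

{\bf Algorithm 1.} {\it Let $\La\in\cA$ be given.

(1) Check (4). If it fails, there is no potential.

(2) Calculate $F$ by (2) and (5), and find $q_\La$ by Fourier inversion.

(3) If $q_\La\in L_\iy(\Om)$, put $q=q_\La$. Otherwise there is no bounded potential.}\\

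{\bf 4. Sufficiency.}\\

{\it 4.1.} Let $\La_1,\La_2\in\cA$ be causal, and let $q_{\La_1}=q_{\La_2}$. The index $j=1,2$ marks the objects related to $\La_j$, and $K_0$ is chosen for both collections. Below, the constants $C,c>0$ depend only on $\Om$, $\|Q_1\|$ and $\|Q_2\|$. The symbol $\|\cdot\|_2$ denotes the Hilbert-Schmidt norm. Identity (7) implies
$$
 T_1[X-Y]-T_2[X-Y]=\big(I+T_1[X-Y]Y\big)\big(T_1[X]-T_2[X]\big)\big(I+YT_2[X-Y]\big). \eqno(20)
$$
For $k\ge K_0$ put $D=T_1[G(k)]-T_2[G(k)]$ and
$$
 a(k)=\|E^*DE\|_2^2=\int_{S_k}\int_{S_k}|\langle De_\zeta,e_{-\zeta'}\rangle|^2\,dS(\zeta)\,dS(\zeta').
$$
Up to normalization, $a(k)$ is the squared distance between the two scattering amplitudes. It is continuous in $k$. Since $\|E^*D\|\le C$ and $\|E\|_2^2=|\Om|\,|S_k|$, we have
$$
 a(k)\le Ck^{d-1}. \eqno(21)
$$
We are going to show that $a(k)=0$ for large $k$.

Let $r\ge K_0$, $s\in\R$ and $k=\sqrt{s^2+r^2}$. Consider the section
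$$
 \Sigma=\{\xi+s\om:\ \xi\in\om^\perp,\ |\xi|=r\}\subset S_k
$$
and the operator $Z\colon L_2(\Sigma)\to L_2(\Om)$, $Zg=\int_\Sigma g(\zeta)e_\zeta\,d\Sigma$. The bound for $E$ in dimension $d-1$ gives $\|Z\|\le C$.

Let $\Av$ denote the mean over all unit vectors $\om$, with $r$ and $s$ fixed. Let $\chi_0$ be the indicator of the smaller of the two caps bounded by $\Sigma$ (either one if $s=0$). Put $\rho=r^{d-2}k^{1-d}$. By rotation invariance,
$$
 \Av ZZ^*=\frac{|\Sigma|}{|S_k|}EE^*\le C\rho\,EE^*,\qquad \Av\chi_0\le Cr\rho. \eqno(22)
$$

\medskip

{\bf Lemma 7.} {\it For each $r\ge K_0$,
$$
 \int_\R\Av\|Z^*DZ\|_2^2\,ds\le Cr^{d-2}\int_\R k^{-d-1}a(k)\,ds. \eqno(23)
$$}

{\bf Proof.} 1) Put $T_j^\pm=T_j[G(k)-Y_\pm]$ and $D^\pm=Z^*(T_1^\pm-T_2^\pm)Z$, with $Y_\pm$ from (16). Note that $\|T_j^\pm\|\le C$. The kernel of $D^\pm$ is $h_1^\pm(s)-h_2^\pm(s)$. Since $F_1=F_2$, it belongs to $\mathcal H^2_\pm$ for all $\xi,\xi'$, by (18). The two Hardy spaces are orthogonal, so
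$$
 \int_\R\|D^+\|_2^2\,ds\le\int_\R\|D^+-D^-\|_2^2\,ds.
$$
By the triangle inequality,
$$
 \int_\R\|Z^*DZ\|_2^2\,ds\le C\sum_\pm\int_\R\|D^\pm-Z^*DZ\|_2^2\,ds. \eqno(24)
$$

2) Apply (20) with $X=G(k)$, $Y=Y_\pm$, and open the brackets. We find
$$
 \|D^\pm-Z^*DZ\|_2\le\frac Ck\|E^*DZ\|_2+\frac Ck\|Z^*DE\|_2+\frac C{k^2}\|E^*DE\,W_\pm\|_2, \eqno(25)
$$
where $W_\pm=\chi_\pm E^*T_2^\pm Z$. The operators $D$ and $E$ do not depend on $\om$. By (22), the mean square of each of the first two terms is at most $Ck^{-2}\rho\,a(k)$.

3) We claim that $\Av W_\pm W_\pm^*\le Cr\rho\,I$. If $\chi_\pm=\chi_0$, then $W_\pm W_\pm^*\le C\chi_0$, and the claim follows from (22).

Otherwise $\chi_\pm=1-\chi_0$. Put $T'=T_2[G(-k)]$. The second expression in (16) and identity (7) give
$$
 T_2^\pm=T'-\frac{ic_d}{k}T'E\chi_0E^*T_2^\pm.
$$
Hence
$$
 W_\pm=E^*T'Z-U\chi_0E^*T_2^\pm Z,\qquad U=I+\frac{ic_d}{k}E^*T'E,
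$$
and
$$
 W_\pm W_\pm^*\le2(E^*T')ZZ^*(E^*T')^*+C\,U\chi_0U^*.
$$
The operators $E^*T'$ and $U$ are uniformly bounded and do not depend on $\om$. So the claim again follows from (22).

Thus the mean square of the last term in (25) is at most $Ck^{-4}r\rho\,a(k)\le Ck^{-2}\rho\,a(k)$. Averaging (24) over $\om$, we arrive at (23). \B

\medskip

{\bf Lemma 8.} {\it There is $K\ge K_0$ such that $a(k)=0$ for all $k>K$.}

\medskip

{\bf Proof.} For $K\ge K_0$ put
$$
 \phi(k)=\sqrt{1-K^2/k^2},\qquad J=\int_K^\iy k^{-d-1}\phi(k)\,a(k)\,dk.
$$
By (21), $J<\iy$. Multiply (23) by $r^{-d}$ and integrate over $r\ge K$. In the variables $k,s$ the domain of integration is $k\ge K$, $|s|\le k\phi(k)$, and $dr\,ds=(k/r)\,dk\,ds$. Since
$$
 \int_{|s|\le k\phi(k)}\frac{k\,ds}{(k^2-s^2)^{3/2}}=\frac{2\phi(k)}{K},
$$
the right-hand side is at most $CJ/K$.

On the left-hand side we use the coarea formula. The surface measure on $\Sigma$ is $(r/k)\,\delta(\om\cdot\zeta-s)\,dS(\zeta)$, and
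$$
 r^{-d}\cdot\frac kr\cdot\frac{r^2}{k^2}\ge k^{-d}.
$$
After integration in $s$, the left-hand side is therefore at least
$$
 \int_K^\iy k^{-d}\int_{S_k}\int_{S_k}|\langle De_\zeta,e_{-\zeta'}\rangle|^2\,n(\zeta,\zeta')\,dS(\zeta)\,dS(\zeta')\,dk,
$$
where
$$
 n(\zeta,\zeta')=\Av\Big[\delta\big(\om\cdot(\zeta-\zeta')\big)\,{\bf 1}_{|\om\cdot\zeta|\le k\phi(k)}\Big].
$$
The unit vectors orthogonal to $\zeta-\zeta'$ form a sphere of dimension $d-2\ge1$. As $|\zeta|=k$, the part of this sphere where $|\om\cdot\zeta|\le k\phi(k)$ has measure at least $c\phi(k)$. Hence
$$
 n(\zeta,\zeta')\ge\frac{c\,\phi(k)}{|\zeta-\zeta'|}\ge\frac{c\,\phi(k)}{2k}.
$$
We conclude that $cJ\le CJ/K$, with constants independent of $K$. For large $K$ this forces $J=0$. \B

\medskip

{\it 4.2.} {\bf Proof of Theorem~2.} Take $k>K$ such that $k^2$ is not an eigenvalue of $\tilde L$, $\tilde L+Q_1$ or $\tilde L+Q_2$. Put
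$$
 \mathcal N=\{u\in L_2(\Om):\ -\Delta u=k^2u\mbox{ in }\Om\}.
$$
The exponentials $e_\zeta$, $\zeta\in S_k$, span a dense subspace of $\mathcal N$. Indeed, let $u\in L_2(\Om)$ be orthogonal to all of them. Then the outgoing solution of $(-\Delta-k^2)w=u$ in $\R^d$ has zero far field. By Rellich's lemma and the connectedness of the complement, $w=0$ outside $\Om$. Thus $w\in H_0^2(\Om)$, and $u$ is orthogonal to $\mathcal N$.

By Lemma~8, it follows that $(Du,u')=0$ for all $u,u'\in\mathcal N$. Apply (20) with $X=G(k)$ and $Y=B=G(k)-\tilde R(k^2)$. The ranges of $B$ and of $B^*=G(-k)-\tilde R(k^2)$ lie in $\mathcal N$. Therefore
$$
 \big((T_1[\tilde R]-T_2[\tilde R])u,u'\big)=0,\qquad u,u'\in\mathcal N.
$$
By (8), $M_1(k^2)=M_2(k^2)$. This holds for all $k>K$ outside a discrete set, so the meromorphic functions $M_1$ and $M_2$ coincide.

The residue of (2) at a point $\la$ is $-\sum_{\la_n=\la}(\cdot,v_n)v_n$. By Lemma~5, its rank is the number of indices $n$ with $\la_n=\la$. Hence the two collections have the same eigenvalues with the same multiplicities. Two linearly independent families with the same operator $\sum(\cdot,v_n)v_n$ differ by a unitary matrix. Thus $\La_1=\La_2$. \B

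\medskip

{\bf Proof of Theorem~1 (sufficiency).} Let $\La$ satisfy conditions~1--3. By Lemma~1, the function $q=q_\La\in L_\iy(\Om)$ is real. Let $\La'$ be the spectral data of $L(q)$. According to Section~2.2, $\La'$ belongs to $\cA$, is causal, and satisfies $q_{\La'}=q$. By Theorem~2, $\La=\La'$. \B

\begin{center}
{\bf REFERENCES}
\end{center}
\begin{enumerate}
\item[{[1]}] Gelfand I.M., Levitan B.M. On the determination of a differential equation from its spectral function, Izv. Akad. Nauk SSSR, Ser. Mat. 15 (1951), 309-360.
\item[{[2]}] Marchenko V.A. Sturm-Liouville Operators and Applications, Birkh\"auser, Basel, 1986.
\item[{[3]}] Chelkak D., Korotyaev E. Weyl-Titchmarsh functions of vector-valued Sturm-Liouville operators on the unit interval, J. Funct. Anal. 257 (2009), 1546-1588.
\item[{[4]}] Mykytyuk Ya.V., Trush N.S. Inverse spectral problems for Sturm-Liouville operators with matrix-valued potentials, Inverse Problems 26 (2010), 015009.
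\item[{[5]}] Bondarenko N. Spectral analysis for the matrix Sturm-Liouville operator on a finite interval, Tamkang J. Math. 42 (2011), 305-327.
\item[{[6]}] Bondarenko N.P. Inverse problem solution and spectral data characterization for the matrix Sturm-Liouville operator with singular potential, arXiv:2007.07299.
\item[{[7]}] Gelfand I.M. Some aspects of functional analysis and algebra, Proc. Internat. Congress Math. (Amsterdam, 1954), vol.~1, 253-276.
\item[{[8]}] Nachman A., Sylvester J., Uhlmann G. An $n$-dimensional Borg-Levinson theorem, Comm. Math. Phys. 115 (1988), 595-605.
\item[{[9]}] Novikov R.G. Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, Funct. Anal. Appl. 22 (1988), 263-272.
\item[{[10]}] Belishev M.I. An approach to multidimensional inverse problems for the wave equation, Dokl. Akad. Nauk SSSR 297 (1987), 524-527.
\item[{[11]}] Isozaki H. Some remarks on the multi-dimensional Borg-Levinson theorem, J. Math. Kyoto Univ. 31 (1991), 743-753.
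\item[{[12]}] Faddeev L.D. Inverse problem of quantum scattering theory. II, J. Soviet Math. 5 (1976), 334-396.
\item[{[13]}] Novikov R.G., Henkin G.M. The $\bar\partial$-equation in the multidimensional inverse scattering problem, Russian Math. Surveys 42, no.3 (1987), 109-180.
\item[{[14]}] Newton R.G. Inverse Schr\"odinger Scattering in Three Dimensions, Springer, Berlin, 1989.
\item[{[15]}] Weder R. Characterization of the scattering data in multidimensional inverse scattering theory, Inverse Problems 7 (1991), 461-489.
\item[{[16]}] Belishev M.I., Vakulenko A.F. On characterization of inverse data in the boundary control method, Rend. Istit. Mat. Univ. Trieste 48 (2016).
\item[{[17]}] Khuri N.N. Analyticity of the Schr\"odinger scattering amplitude and nonrelativistic dispersion relations, Phys. Rev. 107 (1957), 1148-1156.
\item[{[18]}] Blankenbecler R., Goldberger M.L., Khuri N.N., Treiman S.B. Mandelstam representation for potential scattering, Ann. Physics 10 (1960), 62-93.
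\item[{[19]}] Agmon S. Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151-218.
\item[{[20]}] Boas R.P. Entire Functions, Academic Press, New York, 1954.
\item[{[21]}] Simon B. Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., Providence, 2005.
\end{enumerate}

\end{document}
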